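\documentclass{article}
\usepackage[a4paper,total={140mm,237mm},left=35mm,top=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ex}{\operatorname{exc}}
\newcommand{\E}{\mathbb{E}}

\title{The Brown--Erd\H{o}s--S\'os problem below linear density one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brown--Erd\H{o}s--S\'os problem asks when a linear triple system must contain $\ell$ triples on at most $\ell+3$ points. We show that there is an absolute constant $c>0$ such that linear density $1/2-c$ forces such configurations of every order of magnitude: for each $k$, a large system of this density contains one with $k\leq \ell<2k$. For $k=5$ we can take $\ell=5$. For larger $k$ we do not control the exact value of $\ell$. The proof uses Hrushovski's predimension to cut a counterexample into planes of bounded size. Counting in these planes gives the bound $1/2$, with the sail as the only extremal plane, and a Hilbert space argument shows that the planes cannot almost all be sails.
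\end{abstract}

\section{Introduction}

A triple system is \textbf{linear} if any two of its edges share at most one vertex. The \textbf{linear density} of a linear triple system $H$ on $n$ vertices is $3e(H)/\binom{n}{2}$, the proportion of pairs lying in an edge. An $(\ell+3,\ell)$-\textbf{configuration} is a set of $\ell$ edges spanning at most $\ell+3$ vertices. Brown, Erd\H{o}s and S\'os \cite{BES} conjectured that, for each $k\geq 3$, every sufficiently large linear triple system of fixed positive density contains a $(k+3,k)$-configuration. The case $k=3$ is the theorem of Ruzsa and Szemer\'edi \cite{RS}.\\

One approach to the conjecture is to allow more vertices, as in the work of Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS}. Another is to keep the number of vertices and assume more about the system. Shapira and Tyomkyn \cite{ShT} studied colour classes of complete linear hypergraphs, and Keevash and Long \cite{KL} treated hypergraphs whose uniformity is large in terms of their density. For triple systems, Santos and Tyomkyn \cite{SaT} proved the conjecture above linear density $4/5$. Gishboliner and Solymosi \cite{GS} lowered this to $\frac{2(k-2)}{3(k-1)}$, which equals $1/2$ for $k=5$ and tends to $2/3$ as $k$ grows.\\

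Density $1/2$ is a natural target, since it is all that one can assume about the larger class in a $2$-colouring of a Steiner triple system. In this article we pass it, at the cost of fixing the number of edges only up to a factor of two.

\begin{customthm}{\ref{main}}
There is $c>0$ such that, for every $k\geq 3$, every sufficiently large linear triple system of linear density at least $1/2-c$ contains an $(\ell+3,\ell)$-configuration with $k\leq \ell<2k$. For $k=5$, it contains an $(8,5)$-configuration.
\end{customthm}

For $k\geq 6$ this falls short of the conjecture at density $1/2-c$, because $\ell$ depends on the system. A large $(\ell+3,\ell)$-configuration need not contain one with fewer edges, so we cannot simply cut it down to size. The constant $c$ is independent of $k$, but it is very small.\\

The arguments of \cite{ShT, SaT} grow a configuration one edge at a time, following a component of an auxiliary graph on pairs of intersecting edges. We work with the closure operator of the predimension ``vertices minus edges'', which comes from Hrushovski's constructions in model theory \cite{Hr}. It allows several edges to be added at once. In a counterexample its closed sets of rank three have bounded size, as they do in the $\omega$-categorical Hrushovski constructions, and we play this against counting. Evans \cite{Ev} used a conflict of the same general kind to show that some of those constructions are not measurable.\\

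In Section \ref{planes} we introduce the predimension and divide the flags of a counterexample into planes. Section \ref{counting} proves an inequality for each plane and identifies the case of equality, which is the configuration known as the sail \cite{GyS}. In Section \ref{sails} we show that a system whose vertices have degree close to $n/2$ cannot have almost all of its flags in sails. Section \ref{final} combines these results.\\

No model theory is needed. The only result that we use without proof is the weak regularity lemma of Frieze and Kannan \cite{FK}, stated as Theorem \ref{FK}.\\

Throughout, $H$ is a linear triple system on a set $V$ of $n$ vertices. Two distinct vertices are \textbf{adjacent} if they lie in a common edge. We write $\deg(x)$ for the number of vertices adjacent to $x$, which is twice the number of edges through $x$, and we put $d(x)=\deg(x)/n$. The symbol $\E$ denotes an average over independent uniformly chosen vertices. In asymptotic notation $k$ is fixed and $n$ tends to infinity.

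\section{Predimension and planes}\label{planes}

We first set up the quantity that we shall count. We then remove the configurations of predimension at most two, after which the configurations of predimension three behave like the planes of a geometry.

\subsection{Configurations and flags}

A \textbf{configuration} $Q$ in $H$ consists of a set $V(Q)$ of vertices and a set of edges of $H$ contained in it. Isolated vertices are allowed. If $Q$ has $e(Q)$ edges, its \textbf{predimension} is $\delta(Q)=|V(Q)|-e(Q)$. For any two configurations,
\begin{equation}\label{modular}
\delta(Q\cup R)=\delta(Q)+\delta(R)-\delta(Q\cap R).
\end{equation}
We call $Q$ \textbf{closed} if every edge of $H$ with at least two vertices in $V(Q)$ is an edge of $Q$.

\begin{definition}
We say that $H$ is \textbf{$k$-bounded} if it has no configuration $Q$ with $\delta(Q)\leq 3$ and $k\leq e(Q)<2k$. We say that $H$ is \textbf{$k$-sparse} if $\delta(Q)\geq 3$ whenever $2\leq e(Q)<k$.
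\end{definition}

\begin{definition}
A \textbf{flag} is a pair $(e,z)$, where $e$ is an edge and $z\notin e$ is a vertex. We regard it as a configuration with four vertices and one edge. Its \textbf{weight} $j(e,z)$ is the number of vertices of $e$ adjacent to $z$. The \textbf{excess} of a set $\mathcal F$ of flags is
\[\ex(\mathcal F)=\sum_{F\in\mathcal F}\Big(j(F)-\frac32\Big).\]
We write $\ex(H)$ for the excess of the set of all flags of $H$.
\end{definition}

There are $(n-3)\sum_x\deg(x)/6$ flags, and their weights add up to $\sum_x\deg(x)(\deg(x)-2)/2$. Hence
\begin{equation}\label{excess}
\ex(H)=\frac{n^3}{2}\,\E_x\, d(x)\Big(d(x)-\frac12\Big)+O(n^2).
\end{equation}

Following \cite{ShT}, a \textbf{bow-tie} is a pair of distinct intersecting edges. Let $b(Q)$ be the number of bow-ties in $Q$. If $Q$ is closed, then
\begin{equation}\label{bowties}
\sum_{F\subseteq Q} j(F)=4b(Q),
\end{equation}
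where $F$ ranges over the flags contained in $Q$. Indeed, the left side counts the choices of an edge $e$ of $Q$, a second edge $f$ of $Q$ meeting it, and a vertex $z\in f\setminus e$.

\subsection{Configurations of small predimension}

The next lemma averages over the vertices outside a fixed configuration, in the spirit of \cite{GS}.

\begin{lemma}\label{dense}
Suppose that $H$ is $k$-bounded, and let $D$ be a configuration with $\delta(D)\leq 2$ and $2\leq e(D)<k$. Then $D$ has at least six vertices, and $\sum_{x\in V(D)}\deg(x)\leq 2n+O(1)$.
\end{lemma}

\begin{proof}
By linearity, two edges span at least five vertices and three edges span at least six. So $e(D)\geq 4$ and $6\leq |V(D)|\leq k+1$.

Define a graph $\Gamma$ on $V\setminus V(D)$ by joining $z$ and $w$ when $\{x,z,w\}$ is an edge of $H$ for some $x\in V(D)$. The edges of $\Gamma$ correspond bijectively to the edges of $H$ with exactly one vertex in $V(D)$. Only $O(1)$ edges of $H$ have more than one vertex there. Thus $\sum_{x\in V(D)}\deg(x)=2e(\Gamma)+O(1)$.

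Every component of $\Gamma$ has fewer than $k$ vertices. Otherwise $\Gamma$ contains a tree with $k-e(D)+1$ vertices, and adding its vertices and the corresponding edges of $H$ to $D$ gives a configuration with exactly $k$ edges and predimension at most $3$.

Moreover, fewer than $k$ components contain a cycle. Otherwise, add cycles from distinct components to $D$ one after another. Each step leaves the predimension unchanged and adds between $3$ and $k-1$ edges, so at some point the number of edges lies in $[k,2k)$.

All other components are trees. Hence $e(\Gamma)\leq n+O(1)$.
\end{proof}

We shall use this to delete every configuration of predimension at most two. The deletion takes place among vertices of low degree, where it does no harm.

\begin{lemma}\label{delete}
Suppose that $H$ has linear density at least $1/2-c$. Let $H'$ be obtained by deleting some edges, all of whose vertices $x$ satisfy $d(x)<0.36$. Write $d'$ for the normalised degree in $H'$ and put $\sigma^2=\E_x(d'(x)-1/2)^2$. Then
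\[\ex(H')\geq \frac{n^3}{2}\Big(\frac{\sigma^2}{10}-\frac c2\Big)-O(n^2).\]
\end{lemma}

\begin{proof}
Put $r(x)=d(x)-d'(x)$ and $s(x)=1/2-d'(x)$. If $r(x)>0$, then $d(x)<0.36$, and so
\[\frac{r(x)}{2}<\frac{s(x)}{2}-0.07\leq 0.9\,s(x)^2.\]
The last inequality holds because $0.9s^2-s/2+0.07$ has negative discriminant. Therefore $\E_x r(x)/2\leq 0.9\sigma^2$. Since $\E_xd(x)\geq 1/2-c-O(1/n)$, we obtain
\[\E_x\, d'(x)\Big(d'(x)-\frac12\Big)=\sigma^2+\frac12\Big(\E_x d(x)-\frac12\Big)-\frac12\E_x r(x)\geq \frac{\sigma^2}{10}-\frac c2-O(1/n).\]
Now apply \eqref{excess} to $H'$.
\end{proof}

\subsection{Planes}

\begin{definition}
Suppose that $H$ is $k$-bounded and $k$-sparse. A configuration is \textbf{tight} if it contains a flag, has fewer than $k$ edges and has predimension at most $3$. A \textbf{plane} is a maximal tight configuration.
\end{definition}

\begin{prop}\label{partition}
Suppose that $H$ is $k$-bounded and $k$-sparse. Then each flag lies in exactly one plane, and every plane is closed. A plane with $m$ edges has $m+3$ vertices and contains $m^2$ flags. If $m\geq 2$, it has no isolated vertices.
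\end{prop}

\begin{proof}
Any configuration which contains a flag and has fewer than $k$ edges has predimension at least $3$. This is clear if it has one edge, and otherwise it is $k$-sparsity. In particular, tight configurations have predimension exactly $3$.

Let $Q$ and $R$ be tight and contain a common flag. Then $\delta(Q\cap R)\geq 3$, so $\delta(Q\cup R)\leq 3$ by \eqref{modular}. The union has fewer than $2k$ edges, and so by $k$-boundedness it has fewer than $k$. Hence it is tight. As a flag is itself tight, the union of all tight configurations containing it is the unique plane containing it.

Let $P$ be a plane and let $f$ be an edge with at least two vertices in $P$. Adding $f$ to $P$ gives a configuration of predimension at most $3$ with at most $k$ edges. It is tight by $k$-boundedness, so $f$ is an edge of $P$.

If $P$ has $m$ edges, then it has $m+3$ vertices, and each of its edges misses $m$ of them. Finally, if $m\geq 2$, removing an isolated vertex would contradict $k$-sparsity.
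\end{proof}

\section{Counting in a plane}\label{counting}

In this section we show that the flags of a plane have average weight at most $3/2$, and that they stay uniformly below this value unless the plane is a sail.

\begin{definition}
A \textbf{sail} is a configuration on seven vertices with edges
\[\{p,a_1,a_1'\},\quad \{p,a_2,a_2'\},\quad \{p,a_3,a_3'\},\quad \{a_1,a_2,a_3\}.\]
A flag of $H$ is \textbf{good} if it lies in a closed sail, and \textbf{bad} otherwise.
\end{definition}

A sail contains $16$ flags and $6$ bow-ties. So by \eqref{bowties} the flags of a closed sail have excess zero.

\begin{lemma}\label{ineq}
Let $P$ be a linear triple system with $m\geq 1$ edges and $m+3$ vertices, without isolated vertices if $m\geq 2$. If $P$ is not a sail, then
\[4b(P)\leq \Big(\frac32-\frac1{60}\Big)m^2.\]
\end{lemma}

\begin{proof}
Write $b=b(P)$. For $m\leq 3$ we have $4b\leq 2m(m-1)\leq 4m^2/3$, so assume $m\geq 4$.

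For each vertex, subtract one from the number of edges of $P$ through it, and list the results as $s_1\geq s_2\geq\dots\geq s_{m+3}\geq 0$. Then
\[\sum_i s_i=2m-3,\qquad 2b=\sum_i s_i^2+2m-3.\]
Suppose that $m=4$. If $b\leq 5$ we are done. Otherwise $b=6$, so any two edges meet and $\sum_i\binom{s_i}{2}=1$. Thus one vertex lies on three edges and the fourth edge meets all three elsewhere, which makes $P$ a sail.

Now let $m\geq 5$. The edges through a vertex are otherwise disjoint, so $2(s_1+1)+1\leq m+3$, that is, $s_1\leq m/2$. Three vertices have at most $m+3$ incidences with edges, because each of their three pairs lies in at most one edge. So $s_1+s_2+s_3\leq m$. Put $t=s_3$, and note that $t\leq m/3$. Since $s_i\leq t$ for $i\geq 3$,
\[\sum_i s_i(s_i-t)\leq s_1(s_1-t)+s_2(s_2-t)\leq s_1(s_1+s_2-2t)\leq \frac m2(m-3t).\]
Adding $t\sum_i s_i$ to both sides gives
\begin{equation}\label{squares}
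\sum_i s_i^2\leq \frac{m^2}{2}+t\Big(\frac m2-3\Big).
\end{equation}
For $m=5$ this yields $2b\leq 19.5$, so $4b\leq 36$, which suffices. For $m\geq 6$, we use $t\leq m/3$ in \eqref{squares} and obtain
\[4b\leq \frac{4m^2}{3}+2m-6=\frac{3m^2}{2}-\frac{(m-6)^2}{6}.\]
If $m\geq 9$, the subtracted term is at least $m^2/54$. For $m=6,7,8$, the fact that $b$ is an integer gives $4b\leq 52, 72, 92$ respectively. Each of these is below the claimed bound.
\end{proof}

\begin{prop}\label{upper}
Suppose that $H$ is $k$-bounded and $k$-sparse, and that it has $N$ bad flags. Then $\ex(H)\leq -N/60$.
\end{prop}

\begin{proof}
By Proposition \ref{partition}, the planes are closed and partition the flags. A plane which is a sail has only good flags, and they have excess zero. Any other plane with $m$ edges has $m^2$ flags, and by \eqref{bowties} and Lemma \ref{ineq} these have excess at most $-m^2/60$. Summing over the planes gives the result.
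\end{proof}

When only $(8,5)$-configurations are excluded, planes may be large. In that case we reach the same conclusion with smaller sets. The \textbf{closure} of a flag is the smallest closed configuration containing it. It is obtained by repeatedly adding an edge which has at least two vertices in the current configuration.

\begin{prop}\label{upperfive}
Suppose that $H$ is $5$-sparse, has no $(8,5)$-configuration, and has $N$ bad flags. Then $\ex(H)\leq -N/60$. Moreover, in any linear triple system, every flag of a closed sail has that sail as its closure.
\end{prop}

\begin{proof}
Call three edges meeting pairwise in three distinct vertices a \textbf{triangle}. These three vertices are its corners, and its other three vertices are its midpoints.

No step in the construction of a closure increases the predimension. So the process stops with at most four edges, and by $5$-sparsity each step adds one new vertex. With one, two or three edges we have a flag, a bow-tie or a triangle. A fourth edge passes through two non-adjacent vertices of the triangle. If these are a corner and the opposite midpoint, we get a sail. If they are two midpoints, we get a configuration with five bow-ties, which we call a kite.

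Let $Q$ be a closed bow-tie, triangle, kite or sail. A flag of weight zero is its own closure. A flag of $Q$ of positive weight has closure $Q$. Indeed, its closure contains a bow-tie of $Q$. If $e(Q)\geq 3$, every bow-tie of $Q$ lies in a triangle of $Q$, and if $e(Q)=4$, every triangle of $Q$ contains two vertices of the remaining edge.

All flags of a bow-tie, a triangle or a sail have positive weight, which proves the last assertion. In a kite, exactly two flags have weight zero: each consists of one of the two disjoint edges and the vertex lying only on the other. Grouping the flags of $H$ by their closure, we obtain the following classes.
\[
\begin{array}{l|ccccc}
\text{closure} & \text{flag} & \text{bow-tie} & \text{triangle} & \text{kite} & \text{sail}\\ \hline
\text{number of flags} & 1 & 4 & 9 & 14 & 16\\
\text{total weight} & 0 & 4 & 12 & 20 & 24
\end{array}
\]
The last column consists of the good flags and has excess zero. In the others the average weight is at most $10/7<3/2-1/60$.
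\end{proof}

\section{Sails and codegrees}\label{sails}

Together with \eqref{excess}, the last two propositions already exclude sparse counterexamples of density above $1/2$. To go further we must rule out a system in which almost every flag is good. We show that such a system would have few triangles, while almost no two of its vertices would have similar neighbourhoods. We begin by proving that these properties are incompatible.

\subsection{A lower bound for triangle counts}

For a real symmetric matrix $B$ indexed by $V$, put
\[\tau(B)=\E_{u,v,w}\,B(u,v)B(v,w)B(w,u),\qquad K_B(u,v)=\E_w\, B(u,w)B(v,w).\]
Thus $K_B(u,v)$ is the inner product of two rows of $B$ in the Hilbert space $L^2(V)$. Given a partition $\mathcal P$ of $V$, let $B_{\mathcal P}$ be the matrix obtained by averaging $B$ over each product of two parts.

\begin{theorem}[Frieze and Kannan \cite{FK}]\label{FK}
For every $\gamma>0$ there is $M$ with the following property. For every symmetric matrix $B$ with entries in $[-1,1]$, there is a partition $\mathcal P$ of $V$ into at most $M$ parts such that, for all $X,Y\subseteq V$,
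\[\Big|\sum_{u\in X,\,v\in Y}\big(B(u,v)-B_{\mathcal P}(u,v)\big)\Big|\leq\gamma n^2.\]
\end{theorem}

The connection between the weak regularity lemma and the matrix $K_B$ goes back to Lov\'asz and Szegedy \cite{LS}. We need the following form of it. We write $y^+=\max(y,0)$.

\begin{lemma}\label{hilbert}
There is $\theta>0$ such that every symmetric matrix $B$ with entries in $[-1,1]$ and $\E_{u,v}(K_B(u,v)-1/3)^+\leq\theta$ satisfies $\tau(B)\geq -0.21$.
\end{lemma}

\begin{proof}
Let $\gamma=1/1000$, take $M$ and $\mathcal P$ from Theorem \ref{FK}, and put $\theta=\gamma^2/M$. For any functions $f,g:V\to[-1,1]$ we have
\[\big|\E_{u,v}\,(B-B_{\mathcal P})(u,v)f(u)g(v)\big|\leq 4\gamma.\]
Replacing the three factors in $\tau(B)$ one at a time gives $|\tau(B)-\tau(B_{\mathcal P})|\leq 12\gamma$.

By convexity,
\[\E_{u,v}B_{\mathcal P}(u,v)^2\leq\sum_{C\in\mathcal P}\frac{|C|}{n}\,\E_w\Big(\frac1{|C|}\sum_{u\in C}B(u,w)\Big)^2=\sum_{C\in\mathcal P}\frac{1}{n|C|}\sum_{u,v\in C}K_B(u,v).\]
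Since $K_B\leq 1$, the parts with fewer than $\gamma n/M$ elements contribute at most $\gamma$ to the last sum. On the other parts we use $K_B\leq 1/3+(K_B-1/3)^+$, and find that they contribute at most $1/3+M\theta/\gamma$. Hence $\E_{u,v} B_{\mathcal P}(u,v)^2\leq 1/3+2\gamma$.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $B_{\mathcal P}/n$. Then
\[|\tau(B_{\mathcal P})|=\Big|\sum_i\lambda_i^3\Big|\leq\Big(\sum_i\lambda_i^2\Big)^{3/2}\leq\Big(\frac13+2\gamma\Big)^{3/2}<0.195.\]
So $\tau(B)>-0.195-12\gamma>-0.21$.
\end{proof}

\subsection{Systems made of sails}

\begin{theorem}\label{nosails}
There is $\varepsilon>0$ such that no sufficiently large linear triple system has both $\E_x(d(x)-1/2)^2\leq\varepsilon$ and at most $\varepsilon n^3$ bad flags.
\end{theorem}

\begin{proof}
Suppose that $H$ has both properties, with $\varepsilon<1$ to be chosen. Put $B(u,v)=1$ if $u$ and $v$ are adjacent, and $B(u,v)=-1$ otherwise. If $u$ and $w$ are adjacent, write $e_{uw}$ for the edge containing them. By the last assertion of Proposition \ref{upperfive}, two distinct closed sails have no flag in common.\\

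We first bound $K_B$. Fix distinct vertices $u,v$, and let $X$ consist of the vertices other than $u$, $v$ and the third vertex of $e_{uv}$, if that edge exists. Let $X_i$ be the set of $w\in X$ adjacent to exactly $i$ of $u$ and $v$. For a closed sail $S$ containing $u$ and $v$, the possibilities up to symmetry are as follows.
\[
\begin{array}{l|cccccc}
\{u,v\} & p\,a_1 & p\,a_1' & a_1a_1' & a_1a_2 & a_1a_2' & a_1'a_2'\\ \hline
|V(S)\cap X_2| & 2&0&0&1&2&1\\
|V(S)\cap X_1| & 2&4&2&2&2&2
\end{array}
\]
In every case $|V(S)\cap X_2|\leq |V(S)\cap X_1|$. A vertex $w\in X_1\cup X_2$ lies in at most one such $S$, since $S$ must then contain whichever of the flags $(e_{uw},v)$ and $(e_{vw},u)$ exist. If $w\in X_2$ and $(e_{uw},v)$ is good, then $w$ does lie in such an $S$. Therefore
\[|X_2|\leq |X_1|+\beta(u,v),\]
where $\beta(u,v)$ is the number of $w\in X_2$ for which $(e_{uw},v)$ is bad. Each bad flag is counted for at most six ordered pairs $(u,v)$, so $\E_{u,v}\,\beta(u,v)\leq 6\varepsilon n$.

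As $2|X_2|+|X_1|\leq\deg(u)+\deg(v)$, we get $3|X_2|\leq \deg(u)+\deg(v)+\beta(u,v)$. The vertices $u$ and $v$ have at most $|X_2|+1$ common neighbours. Hence
\begin{align*}
K_B(u,v)&\leq 1-2d(u)-2d(v)+\frac{4(|X_2|+1)}{n}\\
&\leq \frac13-\frac23\Big(d(u)-\frac12\Big)-\frac23\Big(d(v)-\frac12\Big)+\frac{4\beta(u,v)}{3n}+\frac4n.
\end{align*}
We have $\E_x|d(x)-1/2|\leq\sqrt\varepsilon$, and the pairs with $u=v$ contribute $O(1/n)$ to any bounded average. So for large $n$,
\begin{equation}\label{Kbound}
\E_{u,v}\Big(K_B(u,v)-\frac13\Big)^+\leq 10\sqrt\varepsilon.
\end{equation}

Next we bound $\tau(B)$. Let $t$ be the proportion of ordered triples $(u,v,w)$ which are pairwise adjacent. Only $O(n^2)$ of these triples form an edge. Each of the others determines a flag $(e_{uv},w)$, and at most $6\varepsilon n^3$ of them determine a bad flag. The rest lie in closed sails.

A sail contains exactly three pairwise adjacent triples which are not edges, namely the sets $\{p,a_i,a_j\}$ with $i\neq j$. The system has at most $(1/2+\sqrt\varepsilon)n^3/6$ flags, and each closed sail uses $16$ of them. Thus, for large $n$,
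\[t\leq 6\cdot 3\cdot\frac{1/2+\sqrt\varepsilon}{6\cdot 16}+6\varepsilon+O(1/n)\leq\frac3{32}+7\sqrt\varepsilon.\]
The indicator function of adjacency is $(1+B)/2$. Expanding the product that defines $t$ gives
\[8t=1+3\,\E_{u,v}B(u,v)+3\,\E_u\big(\E_vB(u,v)\big)^2+\tau(B).\]
The third term on the right is non-negative, and $\E_{u,v}B(u,v)\geq-2\sqrt\varepsilon$. So
\begin{equation}\label{taubound}
\tau(B)\leq-\frac14+62\sqrt\varepsilon.
\end{equation}

Choose $\varepsilon$ with $10\sqrt\varepsilon\leq\theta$ and $62\sqrt\varepsilon<0.04$. Then \eqref{Kbound} and \eqref{taubound} contradict Lemma \ref{hilbert}.
\end{proof}

\section{The main theorem}\label{final}

We can now put the pieces together. The only step still missing is a reduction to large minimum degree.

\begin{lemma}\label{mindeg}
Let $c\leq 1/1000$, and let $H$ be a sufficiently large linear triple system of linear density at least $1/2-c$. Then $H$ has an induced subsystem on $t\geq n/100$ vertices, of linear density at least $1/2-c$, in which every vertex has degree at least $0.33t$.
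\end{lemma}

\begin{proof}
As long as the current system, with $t$ vertices say, has a vertex of degree less than $0.33t$, delete that vertex and the edges through it. Consider
\[\Phi=(\text{number of edges})-\Big(\frac12-c\Big)\frac{t(t-1)}{6}.\]
Initially $\Phi\geq 0$, and linearity gives $\Phi\leq t^2/6$ throughout. A deletion increases $\Phi$ by at least
\[\Big(\frac12-c\Big)\frac{t-1}{3}-0.165t\geq \frac{t}{1000}-1.\]
If the process reached $t=\lceil n/100\rceil$, we would have $\Phi\geq (n^2-t^2)/2000-n>t^2/6$. So it stops earlier, with $\Phi\geq 0$.
\end{proof}

\begin{theorem}\label{main}
There is $c>0$ such that, for every $k\geq 3$, every sufficiently large linear triple system of linear density at least $1/2-c$ contains an $(\ell+3,\ell)$-configuration with $k\leq \ell<2k$. For $k=5$, it contains an $(8,5)$-configuration.
\end{theorem}

\begin{proof}
Take $\varepsilon$ from Theorem \ref{nosails} and put $c=\min(1/1000,\varepsilon/16)$. Suppose that $H$ is a large counterexample to either statement. By Lemma \ref{mindeg}, we may assume that $d(x)\geq 0.33$ for every vertex $x$. Let $H'$ be obtained by deleting the edges all of whose vertices satisfy $d(x)<0.36$, and let $N$ be the number of bad flags of $H'$. We claim that
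\begin{equation}\label{claim}
\ex(H')\leq -N/60.
\end{equation}

For the first statement, $H$ is $k$-bounded. Let $D$ be a configuration in $H$ with $\delta(D)\leq 2$ and $2\leq e(D)<k$. By Lemma \ref{dense}, each vertex $x$ of $D$ satisfies
\[d(x)\leq 2-5\cdot 0.33+O(1/n)<0.36.\]
So no edge of $D$ survives in $H'$. Thus $H'$ is $k$-sparse as well as $k$-bounded, and \eqref{claim} follows from Proposition \ref{upper}.

For the second statement, $H$ has no $(8,5)$-configuration. A configuration with $\delta\leq 2$ and between two and four edges must consist of four edges on six vertices. By the degree condition, some edge meets those six vertices in exactly one vertex, which gives an $(8,5)$-configuration. So $H$ and $H'$ are $5$-sparse, and \eqref{claim} follows from Proposition \ref{upperfive}.

In both cases, combining \eqref{claim} with Lemma \ref{delete} gives
\[\frac{\sigma^2}{20}+\frac{N}{60n^3}\leq\frac c4+O(1/n),\]
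where $\sigma^2=\E_x(d'(x)-1/2)^2$. For large $n$ we get $\sigma^2\leq 6c\leq\varepsilon$ and $N\leq 16cn^3\leq\varepsilon n^3$. This contradicts Theorem \ref{nosails} applied to $H'$.
\end{proof}

Since a Steiner triple system has linear density $1$, we obtain a density statement for colourings.

\begin{corollary}
For every $k\geq 3$, in every $2$-colouring of a sufficiently large Steiner triple system, any colour class with at least half of the triples contains an $(8,5)$-configuration and an $(\ell+3,\ell)$-configuration with $k\leq\ell<2k$.
\end{corollary}

\subsection{Conclusions}

The range $k\leq\ell<2k$ is needed because we join configurations in large steps. In Proposition \ref{partition}, the union of two tight configurations with a common flag may have more than $k$ edges, and it need not have a vertex lying on just one edge. We are then unable to remove edges from it without raising its predimension. The counting in Sections \ref{counting} and \ref{sails} does not depend on $k$, which suggests the first of two questions.

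\begin{question}
For which $k$ does linear density $1/2$ force a $(k+3,k)$-configuration in every sufficiently large linear triple system? Does it do so for all large $k$?
\end{question}

Our constant $c$ comes from the weak regularity lemma, and a substantial improvement would need a further idea. Adding an edge $\{a_1,a_2',u\}$ with a new vertex $u$ to a sail gives a configuration with five edges and nine bow-ties. If it is closed, its flags have average weight $36/25$, which is the average weight of all flags in a regular system of density $12/25$. At that density, the count of Section \ref{counting} no longer forces any plane to be a sail.

\begin{question}
What is the infimum of the linear densities which force $(\ell+3,\ell)$-configurations with arbitrarily large $\ell$, in the sense of Theorem \ref{main}?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{BES} W. G. Brown, P. Erd\H{o}s and V. T. S\'os. Some extremal problems on $r$-graphs. In \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 53--63.

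\bibitem{CGLS} D. Conlon, L. Gishboliner, Y. Levanzov and A. Shapira. A new bound for the Brown--Erd\H{o}s--S\'os problem. \emph{J. Combin. Theory Ser. B} 158 (2023), 1--35.

\bibitem{Ev} D. M. Evans. Higher amalgamation properties in measured structures. \emph{Model Theory} 2 (2023), 233--253.

\bibitem{FK} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19 (1999), 175--220.

\bibitem{GS} L. Gishboliner and J. Solymosi. A simple counting argument for dense linear hypergraphs. arXiv:2606.25931, 2026.

\bibitem{GyS} A. Gy\'arf\'as and G. N. S\'ark\"ozy. Tur\'an and Ramsey numbers in linear triple systems. arXiv:2011.13678, 2020.

\bibitem{Hr} E. Hrushovski. A new strongly minimal set. \emph{Ann. Pure Appl. Logic} 62 (1993), 147--166.

\bibitem{KL} P. Keevash and J. Long. The Brown--Erd\H{o}s--S\'os conjecture for hypergraphs of large uniformity. arXiv:2007.14824, 2020.

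\bibitem{LS} L. Lov\'asz and B. Szegedy. Szemer\'edi's lemma for the analyst. \emph{Geom. Funct. Anal.} 17 (2007), 252--270.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, Vol.~II, North-Holland, 1978, 939--945.

\bibitem{SaT} G. Santos and M. Tyomkyn. The Brown--Erd\H{o}s--S\'os conjecture in dense triple systems. arXiv:2508.09841, 2025.

\bibitem{ShT} A. Shapira and M. Tyomkyn. A Ramsey variant of the Brown--Erd\H{o}s--S\'os conjecture. \emph{Bull. Lond. Math. Soc.} 53 (2021), 1453--1469.

\end{thebibliography}

\end{document}
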